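\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ot}{\otimes}

\title{\bf Isocategorical Groups via Commuting Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the Main Results}

{\bf 1.} A finite group $G$ can be recovered from its category $\Rep(G)$ of
finite dimensional complex representations, once the tensor product and the
symmetry are both given [DM]. Etingof and Gelaki [EG] determined what can be
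recovered when the symmetry is discarded. We give short elementary proofs of
both of their main theorems.

\begin{Definition}
Finite groups $G,H$ are \emph{isocategorical} if there is a $\C$-linear
monoidal equivalence $\Rep(G)\to\Rep(H)$, not required to respect the
symmetry.
\end{Definition}

The first theorem says that some information is lost. It is stated in [EG]
for $n\ge 3$. The case $n=2$, which is also known [Da1], needs no extra work.

\begin{Theorem}\label{th1}
Let $Y$ be an $\mathbb F_2$-vector space of dimension $n\ge 2$, and give
$V:=Y\oplus Y^*$ its standard symplectic form. Some finite group is
isocategorical to $G:=\Sp(V)\ltimes V$ without being isomorphic to it.
\end{Theorem}

{\bf 2.} The second theorem lists all groups isocategorical to a given $G$.
Let $A$ be a normal abelian subgroup of $G$, and write $\gamma\mapsto\bar\gamma$
for the projection onto $K:=G/A$. We write the character group $A^\vee$
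additively, denote the value of $x\in A^\vee$ on $a\in A$ by $(a,x)$, and
identify $A$ with $\Hom(A^\vee,\C^*)$. The group $K$ acts on $A$ by
conjugation, hence on $A^\vee$, and on functions of one or more variables in
$A^\vee$ by $f^g(x):=f(g^{-1}x)$.

Call $(A,R)$ an \emph{admissible pair} if $R:A^\vee\to A$ is a
$G$-equivariant isomorphism that is skew-symmetric, meaning that the form
$R(x,y):=(Rx,y)$ satisfies $R(x,x)=1$. For such a pair, choose a normalized
$2$-cocycle $J:A^\vee\times A^\vee\to\C^*$ and functions
$z(g):A^\vee\to\C^*$, $g\in K$, with $z(1)=1$, such that
\begin{equation}\label{choices}
\frac{J(x,y)}{J(y,x)}=R(x,y),\qquad dz(g)=\frac{J^g}{J}.
\end{equation}
Here $df(x,y):=f(x)f(y)/f(x+y)$. (The opposite convention amounts to
inverting the form $R$.) Then
\begin{equation}\label{btilde}
\tilde b(g,h):=\frac{z(gh)}{z(g)\,z(h)^g}
\end{equation}
is a $2$-cocycle of $K$ with values in $A$. Its class $b\in H^2(K,A)$ is
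denoted by $\tau(\bar R)$ in [EG]. Let $G_b$ be the set $G$ with the product
\begin{equation}\label{law}
\gamma_1*\gamma_2:=\tilde b(\bar\gamma_1,\bar\gamma_2)\,\gamma_1\gamma_2 .
\end{equation}
We check in Section 2.1 that these choices can be made, and that they affect
neither $b$ nor the isomorphism class of the group $G_b$.

\begin{Theorem}\label{th2}
Let $G$ be a finite group.
\begin{enumerate}
\item For every admissible pair $(A,R)$, the groups $G$ and $G_b$ are
isocategorical.
\item Every finite group isocategorical to $G$ is isomorphic to $G_b$ for
an admissible pair with $|A|=2^{2m}$, $m\ge 0$.
\end{enumerate}
\end{Theorem}

Call an action on an algebra \emph{ergodic} if only the scalars are fixed.
The proof of Theorem \ref{th2} also gives the following criterion.

\begin{Theorem}\label{th3}
Two finite groups are isocategorical if and only if they have commuting
faithful ergodic actions on a nonzero finite dimensional semisimple
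$\C$-algebra.
\end{Theorem}

{\bf 3.} There are three established routes to Theorem \ref{th2}. The one in
[EG] converts the equivalence into a Drinfeld twist. It moves the twist into
an abelian subgroup, using minimal triangular Hopf algebras and the
triviality of symmetric twists, and then computes grouplike elements.
Davydov [Da1, Da2] converts the equivalence into a bi-Galois algebra. He uses
the classification of Galois algebras, which goes back to Movshev [Mo],
computes their automorphism groups, and identifies the resulting extension
by a spectral sequence differential. Galindo [Ga1] extends this method to
arbitrary fields. Izumi and Kosaki [IK] give an operator algebraic
treatment. In the account in [Sa, \S\S2.5--2.6], it rests on Wassermann's
theory of ergodic actions of full multiplicity [Wa].

Our proof is closest to the last two and borrows from them. The algebra of
Lemma \ref{link} is the bi-Galois algebra of Ulbrich and Schauenburg
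[U, Sc]. Passing to the stabilizer of a matrix block, and comparing its
order with the number of its linear characters, is in Davydov's work.
The use of the second action to prove that this stabilizer is normal and
abelian appears, under a full multiplicity hypothesis, in [Sa, \S2.5], where
these facts are described as well known. The proof of part 1 and the removal of the odd
part of $A$ are the computations of [EG], redone here in full.

The simplification is that no twist or Galois algebra has to be classified or put in
normal form, and neither the Galois property nor full multiplicity is used.
A single chain of inequalities produces the pair $(A,R)$ and identifies the
two stabilizers with each other (Lemma \ref{key}). The isomorphism $G_b\to H$
is then read off from one matrix block, by formula (\ref{phi}). Beyond basic
representation theory and the description of extensions by $H^2$, we need
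only the nilpotence of the Jacobson radical and the theorems of Wedderburn
and Skolem--Noether.

Theorem \ref{th1} depends on the nonvanishing of a cohomology class, a fact
that goes back to Griess [Gr]. In [EG] it is proved by a long exact sequence
for a parabolic subgroup. Among recent treatments, [Ga2] cites Griess for
it, and [KT] works with symplectic generators and relations. We obtain it by
comparing two eigenvalues.

Section 2 collects the facts on cocycles and matrix algebras that we use.
Theorems \ref{th2} and \ref{th3} are proved in Section 3, and Theorem
\ref{th1} in Section 4.

\section{Cocycles and Matrix Algebras}

\subsection{The Group $G_b$}

For a normalized $2$-cocycle $J$ on $A^\vee$, let $M_J$ be the algebra with
basis $u_x$, $x\in A^\vee$, and product $u_xu_y=J(x,y)u_{x+y}$. Every $u_x$
is invertible. If $J$ is symmetric, then $M_J$ is commutative and so has a
unital homomorphism $\lambda$ to $\C$. Then $J=df$ for $f(x):=\lambda(u_x)$.
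Thus \emph{symmetric cocycles are coboundaries}.

Let $(A,R)$ be admissible. If $A^\vee$ is the direct sum of cyclic groups
with generators $e_i$, we may take
$J(\sum x_ie_i,\sum y_je_j):=\prod_{i<j}R(e_i,e_j)^{x_iy_j}$ in
(\ref{choices}). For any choice of $J$, invariance of $R$ makes $J^g/J$
symmetric, so $z(g)$ exists. By (\ref{choices}) we have $d(\tilde b(g,h))=1$,
that is, $\tilde b(g,h)\in A$. The cocycle identity for $\tilde b$ is
immediate from (\ref{btilde}), and it makes (\ref{law}) a group law, with
identity $1$.

Any other choice of $J$ has the form $J\,df$. It can be accompanied by the
functions $z(g)f^g/f$, which give the same $\tilde b$. For fixed $J$, the
other choices of $z(g)$ are $z(g)c(g)$ with $c(g)\in A$. Such a change
multiplies $\tilde b$ by the coboundary $c(gh)/(c(g)c(h)^g)$, and
$\gamma\mapsto c(\bar\gamma)\gamma$ is an isomorphism between the two group
laws.

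\subsection{Automorphisms of $M_J$}

We express (\ref{choices}) and (\ref{btilde}) in terms of automorphisms, as
in Weil's construction of the pseudosymplectic group [We] (see also [Ga1]).
Let $A$ act on $M_J$ by $a(u_x)=(a,x)u_x$. Say that an automorphism of $M_J$
\emph{lies over} $g\in K$ if it maps each line $\C u_x$ to $\C u_{gx}$.

An automorphism over $1$ scales the $u_x$ by a character of $A^\vee$, so it
belongs to $A$. The second equation in (\ref{choices}) says exactly that the
linear map
$$
\alpha_g(u_x):=z(g)(gx)\,u_{gx}
$$
is multiplicative. So the automorphisms over $g$ form the coset
$\alpha_gA$. Since $\alpha_g\alpha_h(u_x)=(z(g)z(h)^g)(ghx)\,u_{ghx}$,
formula (\ref{btilde}) becomes
\begin{equation}\label{alpha}
\tilde b(g,h)\,\alpha_g\alpha_h=\alpha_{gh}.
\end{equation}

\subsection{Commuting Actions on a Matrix Algebra}

For an invertible element $u$ of an algebra, put $\Ad(u)(m):=umu^{-1}$.

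\begin{Lemma}\label{key}
Let $M$ be a complex matrix algebra, and let $A,A'$ be finite subgroups of
$\Aut(M)$ that centralize each other and both act ergodically. Then $A=A'$,
and this group is abelian. Moreover, $M=M_J$ for some $J$, with $A$ acting by
$a(u_x)=(a,x)u_x$. The formula $Rx:=\Ad(u_x)$ defines a skew-symmetric
isomorphism $R:A^\vee\to A$, and $R(x,y)=J(x,y)/J(y,x)$.
\end{Lemma}

\begin{proof}
Let $Z$ be the centralizer of $A$ in $\Aut(M)$. By the Skolem--Noether
theorem, each $c\in Z$ is $\Ad(u)$ for an invertible $u$, unique up to a
scalar. For $a\in A$ we have $\Ad(a(u))=aca^{-1}=c$, so $a(u)=x_c(a)u$ for a
scalar $x_c(a)$. The map $c\mapsto x_c$ is a homomorphism
$Z\to\Hom(A,\C^*)$. It is injective, since $x_c=1$ forces $u\in M^A=\C$.
Therefore
$$
|A'|\le|Z|\le|\Hom(A,\C^*)|\le|A|.
$$
By symmetry $|A|\le|A'|$, so equality holds throughout. The last equality
shows that $A$ is abelian. The first then gives $A\subseteq Z=A'$, so $A=A'$.
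The middle one shows that $c\mapsto x_c$ is an isomorphism $A\to A^\vee$.

Let $R$ be its inverse, and choose $u_x$ with $\Ad(u_x)=Rx$ and $u_0=1$.
Then $u_x$ has weight $x$ under $A$. If $m$ also has weight $x$, then
$u_x^{-1}m\in M^A=\C$. Hence the $u_x$ form a basis of $M$, and
$u_xu_y=J(x,y)u_{x+y}$ for a normalized $2$-cocycle $J$. Finally,
$u_xu_yu_x^{-1}=(Rx,y)u_y$ gives $R(x,y)=J(x,y)/J(y,x)$, and in particular
$R(x,x)=1$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We start with part 2. The next lemma is the only place where its proof uses
the equivalence of categories.

\begin{Lemma}\label{link}
Isocategorical groups $G,H$ have commuting faithful ergodic actions on a
nonzero finite dimensional semisimple algebra $B$.
\end{Lemma}

\begin{proof}
Let $F:\Rep(G)\to\Rep(H)$ be a monoidal equivalence. Let $O$ be the algebra
of functions on $G$, regarded as an algebra in $\Rep(G)$ through left
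translations. The right translations $r_\gamma$, $\gamma\in G$, are
automorphisms of this algebra in $\Rep(G)$. So $B:=F(O)$ is an algebra on
which $H$ acts, and the automorphisms $F(r_\gamma)$ give a commuting action
of $G$.

The action of $G$ is faithful because $F$ is faithful. The action of $H$ is
faithful because $O$ contains every irreducible $G$-module, so that $B$
contains every irreducible $H$-module.

The space $B^H=\Hom_H(\C,B)\cong\Hom_G(\C,O)$ is one dimensional. The
morphism $|G|^{-1}\sum_\gamma r_\gamma$ factors through the unit object.
Hence so does its image under $F$, which is the projection of $B$ onto
$B^G$. Thus both actions are ergodic.

The Jacobson radical $I$ of $B$ is $H$-stable, so $I=F(I_0)$ for a submodule
$I_0\subseteq O$. The product $I^{\ot N}\to B$ vanishes for some $N$. Since
$F$ is monoidal and faithful, the product $I_0^{\ot N}\to O$ vanishes too.
But $O$ has no nonzero nilpotent elements, so $I_0=0$ and $B$ is semisimple.
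\end{proof}

\begin{Proposition}\label{main}
Suppose that finite groups $G,H$ have commuting faithful ergodic actions on
a nonzero finite dimensional semisimple algebra $B$. Then $H\cong G_b$ for
an admissible pair $(A,R)$ of $G$, with $|A|$ a square.
\end{Proposition}

\begin{proof}
The algebra $B$ is a direct sum of matrix algebras, which we call blocks.
Both groups permute the blocks. They do so transitively, since the sum of
the identity elements of the blocks in an orbit is invariant. Fix a block
$M$, with stabilizers $A\subseteq G$ and $A'\subseteq H$.

Every block has the form $\eta M$ with $\eta\in H$, and $\eta$ commutes with
$A$. So $A$ is the kernel of the action of $G$ on the set of blocks, and is
therefore normal. For the same reason, an element of $A$ that acts trivially
on $M$ acts trivially on $B$, so $A$ embeds in $\Aut(M)$. If $m\in M^A$,
then $\sum_{\gamma\in G/A}\gamma m$ lies in $B^G=\C$ and has $M$-component
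$m$, so $A$ acts ergodically on $M$. The same statements hold for $A'$.

Lemma \ref{key} now shows that $A$ is abelian and that $A$ and $A'$ coincide
inside $\Aut(M)$. It also provides $R$, $J$ and the basis $u_x$ of $M=M_J$.
In particular $|A|=\dim M$ is a square. Also $|G|=|H|$, since both equal
$|A|$ times the number of blocks.

Given $\gamma\in G$, choose $\eta\in H$ with $\gamma\eta M=M$, and put
$\beta:=(\gamma\eta)|_M$. As $\eta$ commutes with $G$, we have
$\beta a\beta^{-1}=\gamma a\gamma^{-1}$ on $M$ for all $a\in A$. Hence
$\beta(u_x)$ has weight $\bar\gamma x$, that is, $\beta$ lies over
$\bar\gamma$. It follows that
$$
R(\bar\gamma x)=\Ad(\beta(u_x))=\beta\,(Rx)\,\beta^{-1}=\gamma\,(Rx)\,\gamma^{-1}.
$$
So $(A,R)$ is admissible, and we may choose $z(g)$ and $\alpha_g$ as in
Section 2.

The possible choices of $\eta$ form the coset $\eta A'$. As we run through
it, $\beta$ runs exactly once through $\beta A$, the set of all
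automorphisms over $\bar\gamma$. Thus there is a unique $\varphi(\gamma)\in H$
such that $\gamma\varphi(\gamma)$ preserves $M$ and
\begin{equation}\label{phi}
\bigl(\gamma\,\varphi(\gamma)\bigr)\big|_M=\alpha_{\bar\gamma}.
\end{equation}
Since the two actions commute, we have on $B$
$$
(\gamma_1*\gamma_2)\,\varphi(\gamma_1)\varphi(\gamma_2)
=\tilde b(\bar\gamma_1,\bar\gamma_2)\cdot\gamma_1\varphi(\gamma_1)
\cdot\gamma_2\varphi(\gamma_2).
$$
By (\ref{alpha}), this automorphism restricts to
$\alpha_{\bar\gamma_1\bar\gamma_2}$ on $M$. Uniqueness in (\ref{phi}) gives
$\varphi(\gamma_1*\gamma_2)=\varphi(\gamma_1)\varphi(\gamma_2)$.

If $\varphi(\gamma)=1$, then $\gamma$ preserves $M$. So $\gamma$ lies in $A$
and acts on $M$ as $\alpha_1=1$, whence $\gamma=1$. As $|G|=|H|$, the
homomorphism $\varphi:G_b\to H$ is an isomorphism.
\end{proof}

It remains to discard the odd part of $A$.

\begin{Lemma}\label{odd}
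Let $(A,R)$ be admissible, let $A_0$ be the Sylow $2$-subgroup of $A$, and
let $R_0$ be the restriction of $R$ to $A_0^\vee$. Then $(A_0,R_0)$ is
admissible and gives the same group $G_b$.
\end{Lemma}

\begin{proof}
Write $A=A_0\times A_1$ with $|A_1|=2k-1$, and $x=x_0+x_1$ accordingly for
$x\in A^\vee$. The two factors are normal in $G$ and have coprime orders. So
$(A_0,R_0)$ is admissible, and $R(x,y)=R(x_0,y_0)R(x_1,y_1)$. Choose $J_0$
and $z_0$ for $(A_0,R_0)$. Since $A$ acts trivially on $A_0^\vee$, we may
take $z_0(g)$ to depend only on the image of $g$ in $G/A$. Put
$$
J(x,y):=J_0(x_0,y_0)\,R(x_1,y_1)^k,\qquad z(g)(x):=z_0(g)(x_0).
$$
The factor $R(x_1,y_1)^k$ is a $G$-invariant skew-symmetric bicharacter
whose square is $R(x_1,y_1)$. Hence $J$ and $z$ satisfy (\ref{choices}) for
$(A,R)$. With these choices the two pairs define the same product
(\ref{law}).
\end{proof}

Part 2 follows from Lemma \ref{link}, Proposition \ref{main} and Lemma
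\ref{odd}, because the $2$-part of a square has the form $2^{2m}$.

We turn to part 1. Identify $\C[A]$ with the algebra of functions on
$A^\vee$, so that $\gamma f\gamma^{-1}=f^{\bar\gamma}$. Put
$\theta(\gamma):=z(\bar\gamma)^{-1}\gamma\in\C[G]$. For $g=\bar\gamma_1$ and
$h=\bar\gamma_2$,
$$
\theta(\gamma_1)\theta(\gamma_2)=\bigl(z(g)z(h)^g\bigr)^{-1}\gamma_1\gamma_2
=\theta(\gamma_1*\gamma_2).
$$
On the span of each coset of $A$, the linear extension of $\theta$ is
multiplication by an invertible element of $\C[A]$. So $\theta$ is an
algebra isomorphism $\C[G_b]\to\C[G]$, and pullback along it is an
equivalence $F:\Rep(G)\to\Rep(G_b)$.

If $v$ has weight $x$ under $A$ and $g=\bar\gamma$, then $\gamma v$ has
weight $gx$, and $\theta(\gamma)v=z(g)(gx)^{-1}\gamma v$. For $G$-modules
$U,W$, define a natural linear isomorphism
$$
F(U)\ot F(W)\to F(U\ot W),\qquad v\ot w\mapsto J(x,y)^{-1}\,v\ot w,
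$$
where $v,w$ have weights $x,y$. It commutes with $\gamma\in G_b$ because
$$
J(gx,gy)\;z(g)(gx)\;z(g)(gy)=J(x,y)\;z(g)(gx+gy),
$$
which is the second equation of (\ref{choices}) evaluated at $(gx,gy)$. The
associativity axiom is the cocycle identity for $J$. The unit axioms hold
because $J$ is normalized and, consequently, $z(g)(0)=1$. So $F$ is a
monoidal equivalence, and Theorem \ref{th2} is proved.

One direction of Theorem \ref{th3} is Lemma \ref{link}. The other is
Proposition \ref{main} combined with part 1.

\section{Proof of Theorem \ref{th1}}

Let $G=\Sp(V)\ltimes V$, $A=V$ and $K=\Sp(V)$. Identify $A^\vee$ with $V$
through the symplectic form $\langle\,,\rangle$, and put
$R(x,y):=(-1)^{\langle x,y\rangle}$. This pair is admissible, so $G_b$ is
isocategorical to $G$ by Theorem \ref{th2}.

\begin{Proposition}\label{nonzero}
For $n\ge2$, the class $b\in H^2(\Sp(V),V)$ does not vanish.
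\end{Proposition}

We first deduce Theorem \ref{th1}. A normal $2$-subgroup of $\Sp(V)$ fixes
some nonzero vector. It then fixes all of them, since $\Sp(V)$ permutes them
transitively, so it is trivial. Hence an isomorphism $\psi:G\to G_b$ would
map $V$ onto $V$, and $\psi(\Sp(V))$ would be a complement to $V$ in $G_b$.
By (\ref{law}), the extension $G_b$ of $\Sp(V)$ by $V$ has class $b$. So we
would get $b=0$, contrary to the proposition.

\begin{proof}[Proof of Proposition \ref{nonzero}]
Suppose $b=0$. After multiplying the $z(g)$ by suitable characters we have
$\tilde b=1$. By (\ref{alpha}), the map $g\mapsto\alpha_g$ is then a
homomorphism $\Sp(V)\to\Aut(M_J)$.

Let $e_1,\dots,e_n$ and $f_1,\dots,f_n$ be dual bases of $Y$ and $Y^*$.
Define $t,s\in\Sp(V)$ by
$$
t:\ f_1\mapsto f_1+e_1,\qquad\qquad
s:\ e_2\mapsto e_2+e_1,\quad f_1\mapsto f_1+f_2,
$$
with all other basis vectors fixed. Then $t^2=1$ and $st=ts$.

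The involution $\alpha_t$ interchanges $p:=u_{f_1}$ and
$q:=\alpha_t(p)\in\C^*u_{f_1+e_1}$. These elements anticommute, since
$\langle f_1,f_1+e_1\rangle=1$. So $\alpha_t(pq)=qp=-pq$. As
$pq\in\C^*u_{e_1}$, this says that
$$
\alpha_t(u_{e_1})=-u_{e_1}.
$$
Since $t$ fixes $e_2$, we have $\alpha_t(u_{e_2})=\lambda u_{e_2}$ for some
$\lambda\ne0$. Thus $u_{e_1}u_{e_2}$ is an eigenvector of $\alpha_t$ with
eigenvalue $-\lambda$. On the other hand, it is a nonzero multiple of
$\alpha_s(u_{e_2})$, and $\alpha_s$ commutes with $\alpha_t$. So its
eigenvalue is $\lambda$, a contradiction.
\end{proof}

\begin{Remark}
The argument uses only $t$ and $s$. It therefore shows that $b$ remains
nonzero on the subgroup of order $4$ that they generate.
\end{Remark}

\end{document}
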